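# A short proof, and a correction, of the revenue-estimation theorem in *Mechanism Redesign*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chawla, Hartline, Nekipelov and Shah estimate the revenue of one $n$-bidder rank-based auction from $N$ equilibrium bids in another. Their main theorem bounds the mean absolute error by $16n^2\log N/\sqrt N$. We give a one-page proof of this bound from the binomial variance, Bernoulli's inequality and the beta integral. The printed statement needs a correction: its estimator discards too few extreme bids, and we give a counterexample. With truncation level $n^2/N$, the bound holds for all $n$ and $N$. We also prove the theorem and its two refinements for the unchanged estimator when $N\ge e^{4n}$, and show that an exponential threshold is necessary. Finally, after an averaging of the weights, all three bounds hold in their full stated range without truncation, and the first improves to $14n^{3/2}/\sqrt N$.

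## 1. Setting and previous results

Throughout, $n\ge2$ and $N\ge3$. Logarithms are natural, and integrals are over $[0,1]$ unless indicated.

We use the model of [3]. In quantile space, the allocation rule $x_k$ of the $k$-unit auction has derivative

$$x_k'(q)=(n-1)\binom{n-2}{k-1}q^{n-1-k}(1-q)^{k-1},\qquad 1\le k\le n-1 .$$

This is the Beta$(n-k,k)$ density, and it is at most $n-1$. A rank-based allocation rule has derivative $\sum_k w_kx_k'$, where $w_k\ge0$ and $\sum_k w_k\le1$.

Let $x$ be the rank-based all-pay auction being run, and let $y$ be the counterfactual rank-based auction. Both rules are nonconstant. (For constant $y$, the revenue and its estimates are zero.) Put

$$f=x',\qquad g=y',\qquad h(q)=(1-q)g(q),\qquad Z=h/f,\qquad H=\sup g\le n-1 .$$

Let $v:[0,1]\to[0,1]$ be the quantile function of the values. The equilibrium bid function $b$ of $x$ and the per-bidder revenue $P$ of $y$ satisfy the standard identities [7]

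$$b'=vf,\qquad P=\int vh .$$

We observe the sorted bids $\hat b_i=b(U_{(i)})$, where $U_1,\dots,U_N$ are independent and uniform on $[0,1]$. The estimator of [3, Definition 1], with truncation level $m/N$, is

$$\hat P_m=\sum_{i=m}^{N-m}Z(i/N)\,(\hat b_{i+1}-\hat b_i).$$

That paper takes $m=m_0:=\lceil\max(25\log\log N,\,n)\rceil$. Define

$$R=\max\{1,\ \sup g/f\},\qquad L=\max\Big\{1,\ \log R,\ \log\sup_{g\ge1}f/g\Big\}.$$

The main theorem of [3] (Theorem 3.1) and its refinements (Theorem 3.2 and Corollary 3.3) assert that $\mathbb E|\hat P_{m_0}-P|$ is at most

$$\textbf{(A)}\ \ \frac{16n^2\log N}{\sqrt N},\qquad \textbf{(B)}\ \ \frac{80HL}{\sqrt N}\ \text{ if } y=x_k,\qquad \textbf{(C)}\ \ \frac{80\,n\log(nR)}{\sqrt N}.$$

Bounds (B) and (C) assume that the truncation level is at most $1/n$, which implies $N\ge n^2$. In (C), the paper writes $\sup g/f$ for $R$. We take the maximum with 1 because the bound can otherwise be negative.

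**Earlier work.** Chawla, Hartline and Nekipelov introduced the untruncated estimator in [1], with a bound linear in $\sup g/f$. They stated a logarithmic bound in [2]. Hartline and Taggart [6] use this analysis as a black box. Andreyanov and Franguridi [4] develop asymptotic theory for related first-price estimators. I know of no argument for (A)–(C) other than that of [2, 3], and of no earlier correction.

That argument integrates by parts and invokes the Csörgő–Révész theory of quantile processes [5]. It then uses unimodality of $Z$, five auxiliary statements about behaviour near $0$ and $1$, and three lemmas for boundary terms.

## 2. Results

**Theorem 1 (main bound).** For every integer $m\ge2$,

$$\mathbb E|\hat P_m-P|\le\frac{4n^{3/2}}{\sqrt N}+\rho_m,\qquad \rho_m:=\frac{2Hm\,e^{n^2/m}\log N}{N}.$$

In particular, $\hat P_{n^2}$ satisfies (A) for all $n$ and $N$.

**Theorem 2 (refinements).** In Theorem 1, the coefficient $4n^{3/2}$ may be replaced by $10n\log(nR)$, or by $20HL$ if $y=x_k$. The printed estimator $\hat P_{m_0}$ satisfies (A), (B) and (C) whenever $N\ge e^{4n}$.

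Write $p_i(q)=\binom Ni q^i(1-q)^{N-i}$, so that $\int p_i=1/(N+1)$. Define

$$\tilde P=\sum_{i=1}^{N-1}\frac{\int p_ih}{\int p_if}\,(\hat b_{i+1}-\hat b_i).$$

Like $\hat P_m$, this is a weighted order statistic whose weights depend only on $x$, $y$ and $N$. Formula (4) below gives the weights in closed form.

**Theorem 3 (all three bounds in their full range).** We have $\mathbb E|\tilde P-P|\le14n^{3/2}/\sqrt N$. If $N\ge n^2$, the coefficient $14n^{3/2}$ may be replaced by $37n\log(nR)$, or by $72HL$ if $y=x_k$. Thus $\tilde P$ satisfies (A), (B) and (C) under the hypotheses of [3].

Each theorem departs from the printed statement in one respect: the truncation, the range of $N$, or the weights. Some departure is unavoidable.

**Proposition 4.** As printed, (A), (B) and (C) are false. For $n=400$ and $N=2^{60}$, there is an instance with uniform values in which all three bounds are below 1, but $\mathbb E|\hat P_{m_0}-P|\ge2^{80}-1$. More generally, all three fail for every sufficiently large $n$ and every $N$ with $4n^2\le N\le2^{n/5}$.

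No proof below uses a lemma of [1–3] or any empirical-process theory. We treat the all-pay format, as the main theorems of [3] do.

## 3. Proof of Theorem 1

The weight $Z(i/N)$ can exceed the correct weight by an exponential factor, but it can fall short by at most 100%. We therefore bound only the shortfall pointwise. The excess is then controlled by the total mass, which we can compute.

**Step 1: shortfall and mass.** Let $I=\{m,\dots,N-m\}$. Consider any estimator $S=\sum_{i\in I}z_i(\hat b_{i+1}-\hat b_i)$, and set $z_i=0$ for the at most $2m$ other indices in $\{0,\dots,N\}$.

The count $B=B(q)=\#\{j:U_j\le q\}$ is Binomial$(N,q)$. It equals $i$ exactly when $U_{(i)}\le q<U_{(i+1)}$. Since $b'=vf$,

$$S-P=\int v\,(z_Bf-h).$$

This way of writing an $L$-statistic is classical; see [8, Ch. 8]. Using $0\le v\le1$, the identity $|a|=2(-a)_++a$, and $\int p_ih\le H/N$ for $i\notin I$, we get

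$$\mathbb E|S-P|\le\sum_{i=0}^N\int p_i\,|z_if-h|\le 2D+M+\frac{2mH}{N},\tag{1}$$

where

$$D=\sum_{i\in I}\int p_i\,(h-z_if)_+,\qquad M=\sum_{i\in I}\int p_i\,(z_if-h).$$

For the rest of this section, $z_i=Z(i/N)$ on $I$.

**Step 2: the shortfall $D$.** For $q,t\in(0,1)$, let $\alpha\le1\le\beta$ be the two numbers $t/q$ and $(1-t)/(1-q)$. Then $\beta-\alpha=|t-q|/(q(1-q))$.

Both $h$ and $f$ are nonnegative combinations of monomials $q^a(1-q)^c$ with $a+c<n$. So $h(t)\ge\alpha^nh(q)$ and $f(t)\le\beta^nf(q)$. By Bernoulli's inequality, $Z(t)/Z(q)\ge(\alpha/\beta)^n\ge1-n(\beta-\alpha)$. Hence

$$\big(h(q)-Z(t)f(q)\big)_+\le h(q)\min\Big\{1,\ \frac{n|t-q|}{q(1-q)}\Big\}.\tag{2}$$

Since $\int g\le1$ and $g\le n$,

$$\int\frac{h}{\sqrt{q(1-q)}}\le\int\frac g{\sqrt q}\le\sqrt n+n\int_0^{1/n}\big(q^{-1/2}-\sqrt n\big)\,dq=2\sqrt n.\tag{3}$$

Apply (2) with $t=i/N$ and use $\mathbb E|B/N-q|\le\sqrt{q(1-q)/N}$. With (3), this gives $D\le2n^{3/2}/\sqrt N$.

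**Step 3: the mass $M$.** For $i\in I$, put $t=i/N$ and $r=\min(i,N-i)\le N/2$. The beta integral gives

$$(N+1)\int p_i\,q^a(1-q)^c=t^a(1-t)^c\cdot\frac{\prod_{j=1}^a\big(1+\frac ji\big)\prod_{j=1}^c\big(1+\frac j{N-i}\big)}{\prod_{j=2}^{a+c+1}\big(1+\frac jN\big)}.\tag{4}$$

When $a+c<n$, the inequality $1+u\le e^u$ shows that the numerator and denominator both lie in $[1,e^{n^2/(2r)}]$. Summing over the monomials of $f$ and of $h$ yields

$$Z(t)\int p_if\le e^{n^2/(2r)}\frac{h(t)}{N+1}\le e^{n^2/r}\int p_ih .$$

By convexity, $e^{n^2/r}-1\le\frac mr(e^{n^2/m}-1)$ for $r\ge m$. Each $r$ arises from at most two indices $i$, and $\sum_{r=2}^N1/r\le\log N$. Therefore

$$M\le\frac{2mH}{N}\big(e^{n^2/m}-1\big)\log N,\qquad\text{so}\qquad M+\frac{2mH}N\le\rho_m.\tag{5}$$

Substituting into (1) proves the inequality.

Now take $m=n^2$. If $N\ge n^2$, then $\rho_m\le2e\,n^2\log N/\sqrt N$, and (A) follows from $4+2e<16$. If $N<n^2$, the estimator is an empty sum. Its error is then $P\le1$, which is below (A). ∎

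## 4. Proof of Theorem 2

Only Step 2 changes. Adopt the convention $Z(0)=Z(1)=0$.

**Lemma 5.** For each $q$, let $T=T(q)$ be a random point of $[0,1]$ with $\mathbb E(T-q)^2\le\tau^2$. Put

$$\Delta=\int\mathbb E\big(h(q)-Z(T)f(q)\big)_+\,dq .$$

Then $\Delta\le10\tau n\log(nR)$. If $y=x_k$, then also $\Delta\le20\tau HL$.

*Proof.* First let $y=x_k$. Multiplying $f$ by $q+(1-q)$ shows that $1/Z$ is a nonnegative combination of integer powers of $q/(1-q)$. It is therefore convex in $\log\frac q{1-q}$, so each set $J_s=\{Z>s\}$ is an interval. (This unimodality was observed in [3].)

If $q\in J_s$ and $T\notin J_s$, then $|T-q|$ is at least the distance from $q$ to the nearer endpoint of $J_s$. By Chebyshev's inequality,

$$\int_{J_s}\Pr(T\notin J_s)\,dq\le2\int_0^\infty\min(1,\tau^2/u^2)\,du=4\tau .$$

Let $F(s)=\sup_{J_s}f$, with $F(s)=0$ if $J_s$ is empty. Since $(Z(q)-Z(T))_+=\int_0^\infty\mathbf 1\{q\in J_s,\ T\notin J_s\}\,ds$, we obtain

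$$\Delta\le4\tau\int_0^\infty F(s)\,ds.\tag{6}$$

On $J_s$ we have $f\le\min(n,g/s)$, and $J_s$ is empty for $s\ge\sup g/f$. So only $s\le e^L$ contributes to (6).

- For $e^{-L}\le s\le e^L$, we have $F(s)\le H/s$. This range contributes at most $2HL$ to the integral.
- For $s<e^{-L}$, consider a point of $J_s$. Either $g\ge1$ there and $f\le e^LH$, or $g<1$ and $f\le\min(n,1/s)$. This range contributes at most $H+\int_0^{1/e}\min(n+1,1/s)\,ds=H+\log(n+1)$.

A density bounded by $H$ has variance at least $1/(12H^2)$, the uniform density being extremal. The beta density $g$ has variance at most $1/(4(n+1))$. Hence $n+1\le3H^2$, and $\log(n+1)\le\log3+2(H-1)\le2H$. The integral in (6) is thus at most $5HL$, which proves the second claim.

For general $g=\sum w_kx_k'$, subadditivity of the positive part gives $\Delta\le\sum w_k\Delta_k$, where $\Delta_k$ corresponds to $y=x_k$. For $w_k>0$, apply (6) using $F(s)\le n\min(1,1/s)$ and $\sup x_k'/f\le R/w_k$. This gives

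$$\Delta_k\le4\tau n\big(1+\log(R/w_k)\big).$$

The $w_k$, together with $1-\sum w_k$, form a distribution on $n$ points. Its entropy is at most $\log n$, so $\sum w_k\log(1/w_k)\le\log n$. Thus $\Delta\le4\tau n(1+\log(nR))\le10\tau n\log(nR)$. ∎

Take $T=B/N$ and $\tau=1/(2\sqrt N)$. Then $D\le\Delta$, so (1), (5) and Lemma 5 give the first assertion of Theorem 2.

For the second assertion, put $\lambda=\log N\ge4n\ge8$.

- If $m_0\le n^2$, then $m_0e^{n^2/m_0}\le ne^n\le\frac\lambda4e^{\lambda/4}$, because $ue^{n^2/u}$ decreases on $(0,n^2]$.
- Otherwise $m_0=\lceil25\log\lambda\rceil\le7\lambda$, so $m_0e^{n^2/m_0}\le20\lambda$.

For $\lambda\ge8$, both expressions are at most $30e^{\lambda/2}/\lambda$. Hence $\rho_{m_0}\le60H/\sqrt N$. Since $H\le n-1\le n\log n$, adding this to the three leading terms gives (A), (B) and (C). ∎

## 5. Proof of Theorem 3

The weights $z_i=\int p_ih/\int p_if$ are chosen to make $M=0$ in (1), which we now use with $m=1$. Such averages are known in approximation theory as weighted Bernstein–Durrmeyer coefficients.

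Given $B=i$, draw $T$ with density proportional to $p_if$. Then $z_i=\mathbb E[Z(T)\mid B=i]$ for $i\in I$. Jensen's inequality gives $D\le\Delta$, so

$$\mathbb E|\tilde P-P|\le2\Delta+2H/N.\tag{7}$$

The conditional law of $T$ is a mixture of the laws Beta$(i+a,\,N-i+n-a)$ with $1\le a\le n-1$. Put $t=i/N$. The mean $\mu$ of each component satisfies

$$|\mu-t|=\frac{|a-nt|}{N+n}\le\frac{n-1}N .$$

Its variance is at most $\mu(1-\mu)/N\le(t(1-t)+|\mu-t|)/N$. Hence

$$\mathbb E[(T-t)^2\mid B=i]\le t(1-t)/N+n^2/N^2 .$$

Average over $B$, using concavity of $t(1-t)$, and apply Minkowski's inequality. With $\sigma^2=q(1-q)/N$, this gives

$$\sqrt{\mathbb E(T-q)^2}\le\sigma+\sqrt{\sigma^2+n^2/N^2}\le 2\sigma+n/N.\tag{8}$$

Put $u=n/\sqrt{Nq(1-q)}$. By (2) and (8), the integrand of $\Delta$ is at most $h\min(1,2u+u^2)\le3uh$. By (3), $\Delta\le6n^{3/2}/\sqrt N$. Now (7) gives the first bound.

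If $N\ge n^2$, the middle expression in (8) is at most $(1+\sqrt5)/(2\sqrt N)$. So Lemma 5 applies with $\tau=7/(4\sqrt N)$. Then (7) and $H\le n\log n$ give the other two bounds. ∎

In an A/B test with $x=(1-\varepsilon)x_A+\varepsilon y$, we have $R\le1/\varepsilon$. For $N\ge n^2$, Theorem 3 therefore gives error at most $37n\log(n/\varepsilon)/\sqrt N$. This is the logarithmic dependence on $\varepsilon$ used in the applications in [3].

## 6. Proof of Proposition 4

Suppose $n\ge4$, $N\ge4n^2$ and $25\log\log N\le n$. Then $m_0=n$, and the truncation level $t=n/N$ is at most $1/n$. Take

$$v(q)=q,\qquad y=x_{n-1},\qquad x=(1-\varepsilon)x_1+\varepsilon x_{n-1},\qquad\varepsilon=N^{-n}.$$

Here $R\le N^n$ and $L\le n\log N$. So each of (A), (B) and (C) is at most $80n(n+1)\log N/\sqrt N$.

Since $f(t)\le2(n-1)t^{n-2}$ and $\varepsilon\le1/2$, we have

$$Z(t)\ge\tfrac12(1-t)^{n-1}t^{2-n},\qquad b'(q)\ge\tfrac12(n-1)q^{n-1}.\tag{9}$$

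Every term of $\hat P_n$ is nonnegative. Keep only the term $i=n$ and apply (4):

$$\mathbb E\hat P_n\ge Z(t)\int p_nb'\ge\frac{n(n-1)}{4N^2}\cdot\frac{(1-t)^{n-1}}{\prod_{j=1}^n(1+j/N)}\cdot\prod_{j=1}^{n-1}\Big(1+\frac jn\Big).$$

The middle factor is at least $(1-t)^{2n}\ge1-2n^2/N\ge1/2$. The last factor is at least $2^{(n-1)/2}$, because $1+u\ge2^u$ on $[0,1]$. As $n\ge4$ and $P\le1$,

$$\mathbb E|\hat P_n-P|\ge\frac{2^{n/2}}{N^2}-1 .$$

For $n=400$ and $N=2^{60}$, we have $25\log\log N<94$. The error is at least $2^{80}-1$, while $80n(n+1)\log N/\sqrt N<1$.

For large $n$ and $4n^2\le N\le2^{n/5}$, the standing assumptions hold. The error is at least $2^{n/10}-1$, while the claimed bounds are at most $80n(n+1)$. ∎

**Other readings of the estimator also fail.** Summation by parts shows that the alternative formula in [3, Definition 5] is at least $\hat P_n$. The same example therefore applies to it.

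Clipping the estimate to $[0,1]$ does not help either. Let $N=n^6$ and $n\to\infty$. By the binomial central limit theorem, $\Pr[U_{(n)}\ge t(1+n^{-1/2})]$ has a positive limit. Also, $\Pr[U_{(n+1)}-U_{(n)}\ge N^{-2}]=(1-N^{-2})^N\to1$. When both events occur, (9) gives

$$\hat P_n\ge(1+n^{-1/2})^{n-1}N^{-3}\to\infty .$$

Since $P\le1/4$, the mean error after clipping stays bounded away from zero, whereas (A)–(C) tend to zero.

**Where the original proof fails.** Lemma 6.1 of [3] uses an asymptotic theorem for a fixed distribution as a finite-sample bound with universal constants. In our example, $\hat b_{n+1}/b'(n/N)$ has mean at least $2^{n/2}/N^2$, which that lemma would exclude. The factor $e^{n^2/m}$ in Theorem 1 accounts for this effect.
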